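\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reg}{{\rm{reg}}}
\newcommand{\Sing}{\mathop{\rm{Sing}}}
\newcommand{\Eu}{{\rm{Eu}}}
\renewcommand{\d}{{\rm{d}}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\NEXP}{{\rm{NEXP}}}
\newcommand{\EXP}{{\rm{EXP}}}
\newcommand{\NE}{{\rm{NE}}}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\begin{document}

\title[The complexity of Whitney equisingularity]
{Polar invariants and the complexity of Whitney equisingularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that detecting the failure of Whitney equisingularity in a one-parameter family of complex affine varieties is hard for nondeterministic exponential time. This holds for the parallel hyperplane slices of a normal cubic hypersurface with coefficients $0,\pm1$, even when its polar multiplicities and its Euler obstruction are constant along the family. In particular, and unconditionally, Whitney equisingularity has neither a fast algorithm nor short certificates.
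\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A central aim of equisingularity theory is to recognize the Whitney equisingularity of a family from numerical invariants. For isolated singularities this was achieved by Teissier \cite{Te}: the criterion is the constancy of the polar multiplicities. Polar invariants play the same role for map germs in the work of Gaffney \cite{Ga}, and at infinity in that of Tib\u ar \cite{Ti}. They also compute the local Euler obstruction \cite{LT} and the global one \cite{STV}. As Seade, Tib\u ar and Verjovsky point out, their formula is proved with a Whitney stratification but can be evaluated without knowing one.

One would like to bypass the stratification in the same way when testing equisingularity itself, for arbitrary singularities. In the setting of \cite{STV} the question reads as follows. Given $Y\subset\bC^N$ and a pencil of parallel hyperplanes $H_t$, let $B(Y)$ be the finite set of values $t$ for which $H_t$ is not transversal to the canonical Whitney stratification of $Y$. How can one tell whether a given number lies in $B(Y)$? Mostowski and Rannou \cite{MR} compute the whole stratification in doubly exponential time, and there are now implemented algorithms \cite{HN,HM}. Grigoriev and Milman \cite[\S 6]{GM} ask whether doubly exponential bounds for stratifications are sharp. For the yes-or-no question, where the size of the output is no obstacle, no lower bound seems to have been published.

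We show that there is no efficient criterion: deciding whether $1\in B(Y)$ is $\NEXP$-hard (Theorem \ref{t:main}). By contrast, the Euler characteristic of a complex variety can be computed in polynomial space, by means of polar varieties \cite{BCL}, and so can Teissier's test (\S\ref{ss:prop}).

The result comes from an exact formula. To a finite set $A\subset\bC$ and numbers $\tau_1,\dots,\tau_n$ we attach a hypersurface $Y$ with a short equation, such that
\begin{equation}\label{eq:main}
B(Y)=\Big\{\sum_{I\subset\{1,\dots,n\}} a_I\prod_{i\in I}\tau_i \;\Big|\; a_I\in A\Big\}.
\end{equation}
The $2^n$ coefficients $a_I$ are chosen independently, so they can record a tiling of an exponentially large square. The inclusion $\supset$ is topological and holds because the vertex of a cone performs an elimination of variables. For the inclusion $\subset$ we must exclude every other failure of the Whitney conditions. We do this with an explicit stratification whose regularity follows from its symmetries.

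Several ideas come from elsewhere. Using one object twice at each step of an elimination is the mechanism behind the lower bounds for quantifier elimination \cite{DH}. Hardness results for membership in sets built by repeated sums and products are due to McKenzie and Wagner \cite{MW}. The closures of our strata are multi-cones over closures of linear spaces in products of planes, analogous to the varieties studied in \cite{AB}.

In \S\ref{s:remarks} we discuss what the theorem implies for numerical criteria, and what it leaves open.

\section{Whitney equisingularity in a pencil}\label{s:def}

A {\em Whitney stratification} of a complex algebraic set is here a finite partition into smooth connected locally closed algebraic subsets which satisfies the frontier condition and Whitney's condition (b). There is a {\em canonical} one, whose strata are unions of strata of any other \cite[Ch.~VI, \S 3]{Te}.

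\begin{definition}\label{d:B}
Let $Y\subset\bC^N$ be an algebraic set, let $t$ be one of the coordinates, and put $H_c=\{t=c\}$. The family of slices of $Y$ is {\em Whitney equisingular at $c$} if $H_c$ is transversal to all strata of some Whitney stratification of $Y$, or equivalently of the canonical one. We write $B(Y)$ for the set of the remaining values $c$.
\end{definition}

The {\em equisingularity problem} takes as input a polynomial $F$ with integer coefficients and asks whether the family of slices of $\{F=0\}$ is Whitney equisingular at $1$. The polynomial is given as a list of monomials, with exponents in unary and coefficients in binary. The length of this list is denoted by $|F|$. The classes $\EXP$ and $\NEXP$ consist of the languages recognized in time exponential in a polynomial, by deterministic and nondeterministic Turing machines respectively.

\subsection{Properties of Whitney stratifications}\label{ss:prop}
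We use the following known results.
\begin{enumerate}
\item If $Z$ is an irreducible variety and $O\subset\Sing Z$ is a smooth locally closed subvariety, then $(Z_\reg,O)$ satisfies Whitney's condition (b) on a dense subset of $O$ \cite[\S 19]{Wh}.

\item A point of a $k$-dimensional Whitney stratum has a neighbourhood homeomorphic to a product $W\times\bC^k$ (Thom, Mather \cite{Ma}).

\item Let $Y=\{F=0\}$ with $F$ reduced, and let $S\subset\Sing Y$ be a smooth locally closed subvariety. Then $(Y_\reg,S)$ satisfies the Whitney conditions at $p\in S$ if and only if there is a constant $C$ such that
\begin{equation}\label{eq:w}
\big\|\,\d_yF_{|T_qS}\big\|\le C\,\|y-q\|\,\|\d_yF\|
\end{equation}
for all $y\in Y$ and $q\in S$ near $p$. This holds if and only if the local polar multiplicities of $Y$ are constant on $S$ near $p$ \cite[Ch.~V, Th.~1.2]{Te}, \cite{Ve}. The local Euler obstruction $\Eu_Y$, which is their alternating sum \cite{LT}, is then constant too.

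\item Let $f$ be a non-constant polynomial on $\bC^M$, and let $S$ be a stratum of a Whitney stratification of $f^{-1}(0)$. Then, for $p\in S$, there is a constant $C$ such that $\|\d_xf_{|T_qS}\|\le C\|x-q\|\,\|\d_xf\|$ for all $x\in\bC^M$ and $q\in S$ near $p$. This is the strict Thom condition, proved in \cite{Pa,BMM}.

\item A homeomorphism between complex analytic spaces maps irreducible components onto irreducible components \cite[Lemma A.8]{GL}.
\end{enumerate}

When $S$ is the $t$-axis and $p$ is a rational point, condition (\ref{eq:w}) is a sentence over the real numbers of polynomial length, with two blocks of quantifiers. Such sentences can be decided in polynomial space \cite{Re}. So Teissier's test, which settles equisingularity for isolated hypersurface singularities along an axis, runs in polynomial space.

\section{Arrangements of quadrics and Main Theorem}\label{s:main}

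Fix an integer $n\ge2$, a non-empty finite set $A\subset\bC$ and numbers $\tau_1,\dots,\tau_n\in\bC\setminus\{0,-1\}$. Define
\[
A_0=A,\qquad A_j=\{a+\tau_ja'\mid a,a'\in A_{j-1}\}\quad(1\le j\le n).
\]
Thus $A_n$ is the right hand side of (\ref{eq:main}). We also put
\[
c_{jk}=\prod_{j<i<k}(1+\tau_i)\neq 0\qquad(1\le j<k\le n+1).
\]
Since $(1+\tau_i)A_{i-1}\subset A_i$, we have
\begin{equation}\label{eq:c}
c_{jk}A_j\subset A_{k-1}.
\end{equation}

On $\bC^{3n}\times\bC$ we use coordinates $(v,t)$, where $v=(v_1,\dots,v_n)$ and $v_j=(x_j,y_j,z_j)$. Let $\ell_j=x_j+\tau_jy_j$.

\begin{definition}\label{d:f}
Let $X\subset\bC^{3n+1}$ be the zero set of
\begin{multline*}
f=(\ell_n-tz_n)\prod_{a\in A}(x_1-az_1)(y_1-az_1)\\
\times\prod_{j=1}^{n-1}(z_jx_{j+1}-z_{j+1}\ell_j)(z_jy_{j+1}-z_{j+1}\ell_j).
\end{multline*}
For $r\ge1$, let $Y_r\subset\bC^{3n+1}\times\bC^{2r}$ be the hypersurface
\[
f(v,t)+u_1w_1+\dots+u_rw_r=0 .
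\]
We denote by $T$ the $t$-axis and by $p_c$ the point of $T$ where $t=c$.
\end{definition}

The factors of $f$ are irreducible and pairwise non-proportional. The only singular ones are the quadrics of rank four, and the singular locus of each lies in the other quadric with the same index $j$. Hence $\Sigma:=\Sing X$ is the union of the pairwise intersections of the components of $X$. It has pure codimension two in $\bC^{3n+1}$ and contains $T$. The hypersurface $Y_r$ is irreducible, and its singular locus is $\Sigma\times\{0\}$, which we identify with $\Sigma$. In particular $Y_r$ is normal.

\begin{theorem}\label{t:formula}
For every $r\ge1$ one has $B(Y_r)=A_n$. More precisely:
\begin{enumerate}
\item $Y_r$ has a Whitney stratification which is transversal to $H_c$ for all $c\notin A_n$, and in which $\{p_c\mid c\notin A_n\}$ is a stratum.
\item If $c\in A_n$, then no open neighbourhood of $p_c$ in $Y_r$ is homeomorphic to the product of a space and an open interval.
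\item If $c\notin c_{1,n+1}A_1$, then $((Y_r)_\reg,T)$ satisfies the Whitney conditions at $p_c$.
\end{enumerate}
\end{theorem}

By (c), the polar multiplicities of $Y_r$ along $T$ detect at most $(\#A)^2$ of the values in $B(Y_r)$. Our main result is the following.

\begin{theorem}[Main Theorem]\label{t:main}
Let $\cL$ be a language in $\NEXP$. From a word $\omega$ one can compute in polynomial time a cubic polynomial $F$, with coefficients in $\{0,1,-1\}$, having these properties. The hypersurface $Y=\{F=0\}$ is irreducible and normal. It contains a smooth curve $T$ which $t$ maps isomorphically onto $\bC$, and at the point $p=T\cap H_1$:
\begin{enumerate}
\item if $\omega\notin\cL$, then the family of slices of $Y$ is Whitney equisingular at $1$, for a stratification in which $T$ is a stratum near $p$;
\item if $\omega\in\cL$, then the family is not even topologically trivial near $p$, and $1\in B(Y)$;
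\item in both cases the polar multiplicities of $Y$ and $\Eu_Y$ are constant on $T$ near $p$.
\end{enumerate}
In particular, the negation of the equisingularity problem is $\NEXP$-hard.
\end{theorem}

\begin{corollary}\label{c:time}
{\rm(a)} There is $\e>0$ such that neither the equisingularity problem nor its negation is recognized by a nondeterministic machine in time $O(2^{|F|^\e})$, even for cubics.

{\rm(b)} Unless $\EXP=\NEXP$, no algorithm solves the equisingularity problem for cubics in time $2^{|F|^{O(1)}}$.

{\rm(c)} Under the Exponential Time Hypothesis of \cite{IP}, no algorithm solves it in time $|F|^{2^{o(N)}}$, where $N$ is the number of variables.
\end{corollary}

Part (a) depends on no unproved hypothesis. Part (c) says that the doubly exponential dependence on the dimension in \cite{MR} is needed even for a single bit of the answer.

\section{Proof of the Main Theorem}\label{proof}

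We prove the three parts of Theorem \ref{t:formula} in \S\S\ref{ss:flats}--\ref{ss:polar}, and then choose $A$ and the $\tau_j$ so as to encode a computation.

\subsection{Flats}\label{ss:flats}
Where $z_j\ne0$ we put
\[
\xi_j=x_j/z_j,\qquad \eta_j=y_j/z_j,\qquad \lambda_j=\xi_j+\tau_j\eta_j .
\]
By convention $\xi_{n+1}=\eta_{n+1}=t$. For $J\subset\{1,\dots,n\}$, let $E_J$ be the affine space with coordinates $(\xi_j,\eta_j)_{j\in J}$ and $t$, and let $J^+=J\cup\{n+1\}$.

Each $k\in J^+$ has a set of {\em inputs}, which are functions on $E_J$. If $k$ is the smallest element of $J^+$, its inputs are the constants in $A_{k-1}$. Otherwise its only input is $c_{jk}\lambda_j$, where $j$ is the predecessor of $k$ in $J^+$. The {\em admissible equations of index $k$} are
\[
\xi_k=\eta_k,\qquad \xi_k=\varphi,\qquad \eta_k=\varphi,
\]
where $\varphi$ is an input of $k$. A {\em flat} of $E_J$ is a non-empty subset defined by a set of admissible equations. There are finitely many flats, $E_J$ is one of them, and a non-empty intersection of flats is a flat.

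In a system defining a flat, the equations of a given index $k\in J$ are equivalent to one of the following, where $\varphi$ and $\psi$ are inputs of $k$:
\begin{gather*}
\text{(0) no equation},\qquad \text{(1) } \xi_k=\eta_k,\qquad \text{(2) } \xi_k=\varphi,\\
\text{(3) } \eta_k=\varphi,\qquad \text{(4) } \xi_k=\varphi,\ \eta_k=\psi .
\end{gather*}
We call this the {\em type} of $k$. For any values of the coordinates of smaller index, these equations can be solved for $(\xi_k,\eta_k)$. In types (0)--(3), the function $\lambda_k$ takes every complex value on the set of solutions, because $\tau_k\ne0,-1$.

\begin{lemma}\label{l:proj}
For $J'\subset J$, the projection $\pi:E_J\to E_{J'}$ maps flats onto flats. If $t$ is constant on a flat, then its value lies in $A_n$.
\end{lemma}

\begin{proof}
We may assume that $J'=J\setminus\{k\}$. Let $m$ be the successor of $k$ in $J^+$. The coordinates $\xi_k,\eta_k$ occur only in the equations of indices $k$ and $m$, and in the latter only through the input $c_{km}\lambda_k$. All other equations remain admissible in $E_{J'}$.

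Suppose that $k$ has type (0)--(3). Then $c_{km}\lambda_k$ is an arbitrary number. Eliminating it from the equations of index $m$ leaves either $\xi_m=\eta_m$ or no condition.

Suppose that $k$ has type (4), so that $\lambda_k=\varphi+\tau_k\psi$. If $k$ has a predecessor $j$, then $\varphi=\psi=c_{jk}\lambda_j$ and $c_{km}\lambda_k=c_{jm}\lambda_j$. If it has none, then $\lambda_k\in A_k$, and $c_{km}\lambda_k\in A_{m-1}$ by (\ref{eq:c}). In either case the substitution replaces $c_{km}\lambda_k$ by an input of $m$ in $E_{J'}$.

This proves the first assertion. The second follows by projecting to $E_\emptyset=\bC$, whose flats are $\bC$ and the points of $A_n$.
\end{proof}

\subsection{The Whitney stratification}\label{ss:strat}
Divide the space $\bC^3$ of the variable $v_j$ into seven {\em pieces}:
\begin{itemize}
\item the open set $\{z_j\neq0\}$;
\item the origin;
\item the four punctured lines in the plane $\{z_j=0\}$ given by $x_j=0$, $y_j=0$, $x_j=y_j$ and $\ell_j=0$;
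\item the rest of the plane $\{z_j=0\}$, denoted by $P_j$.
\end{itemize}
A {\em box} is a product $Q=Q_1\times\dots\times Q_n\times\bC$ in which each $Q_j$ is a piece. Let $J(Q)$ be the set of indices $j$ for which $Q_j$ is the open piece. The functions $\xi_j,\eta_j$ with $j\in J(Q)$, together with $t$, define a trivial fibration $Q\to E_{J(Q)}$ with smooth irreducible fibre. We write $Q(L)$ for the inverse image of a subset $L$.

For a flat $L$, let $L^\circ$ be the complement in $L$ of all the flats strictly contained in $L$. The sets $Q(L^\circ)$ form a finite partition $\cS$ of $\bC^{3n+1}$ into smooth irreducible locally closed subvarieties.

\begin{lemma}\label{l:orbit}
Let $Q$ be a box, $J=J(Q)$, and let $L$ be a flat of $E_J$. Let $Z$ be the closure of $Q(L)$, and let $G$ be the group of affine automorphisms of $\bC^{3n+1}$ which preserve $Z$. Let $Q'$ be a box which meets $Z$, and $J'=J(Q')$. Then $J'\subset J$ and
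\[
Z\cap Q'=Q'(\pi(L)),
\]
where $\pi:E_J\to E_{J'}$ is the projection. This set is contained in one orbit of $G$.
\end{lemma}

\begin{proof}
For $j\notin J$ the function $z_j$ vanishes on $Z$, so $J'\subset J$. The coordinates of $E_{J'}$ are continuous functions near $Q'$, and $\pi(L)$ is closed. Hence $Z\cap Q'\subset Q'(\pi(L))$. It therefore suffices to move a given point $p\in Z\cap Q'$ to a given point $p'\in Q'(\pi(L))$ by an element of $G$. We have three kinds of elements.

(i) We may multiply any $v_j$ by a non-zero scalar. If $j\notin J$, then $\overline{Q_j}$ is a linear space and is a direct factor of $Z$. In that case we may apply to $v_j$ any linear automorphism preserving $\overline{Q_j}$.

(ii) Consider an affine automorphism of $E_J$ which preserves $L$ and acts separately on $t$ and on each plane $(\xi_j,\eta_j)$. It lifts to an element of $G$ which is linear in each $v_j$, preserves each $z_j$, and does not change $v_j$ for $j\notin J$. In particular the translations along $L$ lift to $G$. They add multiples of $z_j$ to $x_j$ and $y_j$, so they do not change $v_j$ when $z_j=0$.

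(iii) Suppose that $j\in J$ and $Q'_j=P_j$. If $j$ had type (1) or (4) in a system defining $L$, then either $x_j-y_j$ or some $x_j-az_j$ would vanish on $Z$. Neither function has a zero on $P_j$, so $j$ has type (0), (2) or (3). Put $\zeta=\xi_j$ in the first two cases and $\zeta=\eta_j$ in the third. Then $(\zeta,\lambda_j)$ are linear coordinates on the $j$-th plane. For $\gamma\in\bC^*$, consider the automorphism of $E_J$ which fixes $\zeta$ and all coordinates of index less than $j$, and multiplies by $\gamma$ the function $\lambda_j$ and all coordinates of index greater than $j$, including $t$. The equations of index at most $j$ are unaffected. Those of greater index are linear and homogeneous in the multiplied quantities. So $L$ is preserved, and (ii) gives an element of $G$. By combining these elements with multiplications of $v_j$ by scalars, we can send any value of $v_j$ in $P_j$ to any other. In doing so we do not change $v_i$ for $i<j$, and we keep $v_i$ in its piece for $i>j$.

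Now run through the indices $j\notin J'$ in increasing order, and at each step move $p$ so that $v_j(p)=v_j(p')$. If $j\notin J$ we use (i), noting that $Q'_j\subset\overline{Q_j}$. If $j\in J$ and $Q'_j$ is the origin or a punctured line, we again use (i). In the remaining case we use (iii). Each step keeps the point in $Z\cap Q'$ and preserves the equalities already obtained.

Finally, $p$ and $p'$ both lie over $\pi(L)$, so a translation along $L$ makes their images in $E_{J'}$ equal. Multiplying each $v_j$ with $j\in J'$ by a scalar then gives $p=p'$. These last operations do not change $v_j$ for $j\notin J'$.
\end{proof}

\begin{lemma}\label{l:whitney}
The partition $\cS$ is a Whitney stratification, and $X$ and $\Sigma$ are unions of strata. On each stratum, $t$ is either a submersion or a constant belonging to $A_n$.
\end{lemma}

\begin{proof}
Let $R=Q(L^\circ)$. Its closure is the variety $Z$ of Lemma \ref{l:orbit}, which is a union of members of $\cS$ by Lemmas \ref{l:proj} and \ref{l:orbit}. This is the frontier condition. Being smooth, locally closed and dense in $Z$, the set $R$ is open in $Z_\reg$.

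Let $S\subset Z\setminus R$ be a stratum. It lies in an orbit $O$ of the algebraic group $G$, and $O$ is a smooth locally closed subvariety of $Z$. If $O\subset Z_\reg$, then $S$ is a submanifold of the manifold $Z_\reg$, and condition (b) for $(R,S)$ is automatic. Otherwise $O\subset\Sing Z$. By \S\ref{ss:prop}(a), the pair $(Z_\reg,O)$ satisfies condition (b) at some point of $O$, hence at every point by the action of $G$. The condition then holds for the submanifold $S$ of $O$ and the open subset $R$ of $Z_\reg$.

On the open box, the components of $X$ are given by the admissible equations $\xi_1=a$, $\eta_1=a$, $\xi_{j+1}=\lambda_j$, $\eta_{j+1}=\lambda_j$ and $t=\lambda_n$. So each component is the closure of a stratum, and $X$ and $\Sigma$ are unions of strata. The last assertion follows from Lemma \ref{l:proj}, since $t$ is an affine function on each flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:formula}(a)]
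Stratify $Y_r$ by its regular part and the strata of $\cS$ contained in $\Sigma$. The axis $T$ is a box, and $\{p_c\mid c\notin A_n\}$ is one of these strata. Put $F=f+\sum u_iw_i$. Let $S\subset\Sigma$ be a stratum, $q\in S$, and $y=(x,u,w)\in Y_r$ with $x\in\bC^{3n+1}$. By \S\ref{ss:prop}(d) we have, near any point of $S$,
\[
\|\d_yF_{|T_qS}\|=\|\d_xf_{|T_qS}\|\le C\|x-q\|\,\|\d_xf\|\le C\|y-q\|\,\|\d_yF\| .
\]
By \S\ref{ss:prop}(c) and Lemma \ref{l:whitney}, we have a Whitney stratification of $Y_r$.

Let $c\notin A_n$. By Lemma \ref{l:whitney}, $H_c$ is transversal to all strata of $\cS$, and hence also to $X_\reg$. A critical point of $t$ on $(Y_r)_\reg$ satisfies $u=w=0$, and so is a critical point of $t$ on $X_\reg$. Thus $H_c$ is transversal to $(Y_r)_\reg$ as well.
\end{proof}

\subsection{The topological obstruction}\label{ss:top}
Call a closed algebraic subset $Z\subset Y_r$ {\em rigid} if $h_s(Z\cap U)=Z\cap U$ for every open set $U\subset Y_r$ and every isotopy $(h_s)_{0\le s\le1}$ of homeomorphisms of $U$ with $h_0={\rm id}$. An intersection of rigid sets is rigid.

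\begin{lemma}\label{l:rigid}
The set $\Sigma$ is rigid. Any union of irreducible components of a rigid set is rigid.
\end{lemma}

\begin{proof}
For the first assertion it is enough to show that $Y_r$ is not a topological manifold at any point $x\in\Sigma$. The reduced germ of $f$ at $x$ has at least two branches, so the local complement of $X$ has first Betti number at least two. By the Wang sequence, the monodromy has the eigenvalue $1$ on the first cohomology group of the Milnor fibre. By the Thom--Sebastiani theorem \cite{Sa}, the monodromy of $f+\sum u_iw_i$ has the eigenvalue $1$ in degree $2r+1$. So the local complement of $Y_r$ has non-zero cohomology in degree $2r+1>1$. By Alexander duality, the link of $Y_r$ at $x$ has reduced homology below its top degree, as required.

Now let $Z$ be rigid, and let $U$ and $h_s$ be as above. Let $Z'$ be an analytic irreducible component of $Z\cap U$, and choose $q\in Z'$ on no other component. By \S\ref{ss:prop}(e), each $h_s$ permutes the components of $Z\cap U$. So $h_s(q)$ lies on exactly one component, namely $h_s(Z')$. The components form a locally finite family of closed sets, so $h_s(Z')$ is locally constant in $s$, and equals $Z'$. The trace on $U$ of an algebraic component of $Z$ is a union of such sets $Z'$.
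\end{proof}

\begin{proof}[Proof of Theorem \ref{t:formula}(b)]
The intersection of two distinct components of $X$ has pure codimension two. It is thus a union of components of $\Sigma$, and is rigid. It follows that if a rigid set $Z$ lies in one component of $X$, then its intersection with any component of $X$ is rigid.

For $1\le k\le n$ and $a,a'\in A_{k-1}$, consider the linear space
\[
V_k(a,a')=\{v_1=\dots=v_{k-1}=0,\ x_k=az_k,\ y_k=a'z_k\}\subset\Sigma .
\]
It lies in a component of $X$, and it has coordinates $z_k,v_{k+1},\dots,v_n,t$. We prove by induction on $k$ that all these spaces are rigid. For $k=1$ they are intersections of two components of $X$.

Let $k<n$ and $b=a+\tau_ka'\in A_k$. The quadric $z_kx_{k+1}=z_{k+1}\ell_k$ cuts $V_k(a,a')$ along
\[
z_k(x_{k+1}-bz_{k+1})=0 .
\]
By Lemma \ref{l:rigid} both components of this set are rigid. So is their intersection, which is
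\[
\{v_1=\dots=v_k=0,\ x_{k+1}=bz_{k+1}\}.
\]
Using the other quadric we see that $\{v_1=\dots=v_k=0,\ y_{k+1}=b'z_{k+1}\}$ is rigid for every $b'\in A_k$. The intersection of these two spaces is $V_{k+1}(b,b')$, which completes the induction.

Now let $c=a+\tau_na'\in A_n$. The quadric $\ell_n=tz_n$ cuts $V_n(a,a')$ along $z_n(t-c)=0$, and the two components meet in the single point $p_c$. So $\{p_c\}$ is rigid. But every point of a product with an open interval can be moved by an isotopy.
\end{proof}

By \S\ref{ss:prop}(b), each point $p_c$ with $c\in A_n$ is a stratum of every Whitney stratification of $Y_r$. Together with part (a), this gives $B(Y_r)=A_n$.

\subsection{The polar multiplicities}\label{ss:polar}

\begin{proof}[Proof of Theorem \ref{t:formula}(c)]
By \S\ref{ss:prop}(c) it suffices to show that
\begin{equation}\label{eq:thom}
|\partial f/\partial t|\le C\,\|v\|\,\|\d_vf\|
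\end{equation}
for all $v$ and all $t$ near $c$, where $\d_v$ is the differential in the variables $v$. By continuity we may assume that $f$ and all the $z_j$ are non-zero. Write $e=(\xi_j,\eta_j)_{j\le n}\in\bC^{2n}$. Then $f$ is a monomial in the $z_j$ times $\prod_ig_i(e,t)$, where the $g_i$ are the affine functions
\[
\xi_1-a,\quad\eta_1-a,\quad\xi_{j+1}-\lambda_j,\quad\eta_{j+1}-\lambda_j,\quad\lambda_n-t .
\]
Put $\kappa=\|v\|\,\|\d_vf\|/|f|$ and $\e=\min_i|g_i|$. Since $f$ is homogeneous in $v$, Euler's identity gives $\kappa\ge1$. Since $\partial/\partial\xi_j=z_j\,\partial/\partial x_j$, and likewise for $\eta_j$, we have $\|\d_e\log f\|\le\kappa$. Moreover $|\partial\log f/\partial t|\le1/\e$. So (\ref{eq:thom}) follows if $\e\kappa$ is bounded away from zero.

Suppose that $\e\kappa\to0$ along a sequence with $t\to c$. Then $\e\to0$. After passing to a subsequence, there is a non-empty set $I$ such that $g_i=O(\e)$ for $i\in I$ and $|g_i|/\e\to\infty$ for $i\notin I$. The affine map $e\mapsto(g_i(e,c))_{i\in I}$ has closed image, so this image contains $0$. Hence the equations $g_i=0$, $i\in I$, define a flat $L$ of $E_{\{1,\dots,n\}}$ on which $t$ takes the value $c$.

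If $t$ were constant on $L$, then $t=\lambda_n$ would be one of the equations, and the indices $n,n-1,\dots,1$ would in turn have type (4). This would give $c\in c_{1,n+1}A_1$, contrary to the hypothesis. So the system $g_i(e,t)=0$, $i\in I$, can be solved in $e$ for every $t$.

It follows that, at each point of our sequence, the vector $(g_i)_{i\in I}$ lies in the image of the fixed linear map $(\d_eg_i)_{i\in I}$. Choose $\delta\in\bC^{2n}$ with $\d_eg_i(\delta)=g_i$ for $i\in I$ and $\|\delta\|=O(\e)$. Then
\[
\d_e\log f\,(\delta)=\sum_i\frac{\d_eg_i(\delta)}{g_i}\longrightarrow\#I\ge1 .
\]
But the left hand side is $O(\e\kappa)$, a contradiction.
\end{proof}

\subsection{Tilings}\label{ss:tiling}
A {\em tile} is a quadruple $\theta=(\theta^W,\theta^E,\theta^N,\theta^S)$ of colours in $\{0,\dots,\beta-1\}$, where $\beta\ge2$. We are given a finite set of tiles, one of which is called the seed. A {\em tiling of side $K$} places one of these tiles at each position $(i,j)$, $0\le i,j<K$, where $i$ increases eastwards and $j$ southwards. Adjacent tiles must have the same colour on their common edge, the outer edges must have colour $0$, and the seed must be at $(0,0)$.

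The existence of a tiling of side $K=2^m$ is an $\NEXP$-complete problem if $m$ is given in unary. It is NP-complete if $K$ is given in unary; see \cite{EB} and \cite[\S 3.2]{Sc}. (The reduction given there works for any sufficiently large side, so one may take a power of two.) We assume $m\ge1$.

Add to the set of tiles a second, marked copy of the seed. Let $\theta^*=1$ for the marked tile and $\theta^*=0$ for all others. Put $\mu=\beta^3$, $\nu=\mu^{2K}$ and
\[
a(\theta)=\theta^*+\beta\,(\theta^W-\mu\,\theta^E)+\beta^2(\theta^N-\nu\,\theta^S).
\]
Let $A$ be the set of the integers $a(\theta)$. Let $n=2m$, and let the $\tau_j$ be
\[
\mu,\ \mu^2,\ \mu^4,\ \dots,\ \mu^{K/2},\qquad \nu,\ \nu^2,\ \nu^4,\ \dots,\ \nu^{K/2}.
\]
A sum $\sum d_k\beta^k$ with integers $|d_k|<\beta$ vanishes only if all $d_k$ vanish, as one sees by looking at the lowest non-zero term. In particular the numbers $a(\theta)$ are distinct.

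\begin{lemma}\label{l:tiling}
A tiling of side $K$ exists if and only if $1\in A_n$.
\end{lemma}

\begin{proof}
The products $\prod_{i\in I}\tau_i$ are the numbers $\mu^i\nu^j$ with $0\le i,j<K$, each occurring once. So the elements of $A_n$ are the sums $\sum a(\theta_{ij})\mu^i\nu^j$, for arbitrary tiles $\theta_{ij}$. Such a sum equals
\[
\sum_{0\le i,j\le K}\Big(\theta^*_{ij}+\beta\,(\theta^W_{ij}-\theta^E_{i-1,j})+\beta^2(\theta^N_{ij}-\theta^S_{i,j-1})\Big)\beta^{3(i+2Kj)},
\]
where symbols with indices outside the square stand for $0$. The powers of $\beta$ which occur here are distinct. After subtracting $1$, all their coefficients still have absolute value less than $\beta$. So the sum equals $1$ if and only if adjacent colours agree, the outer colours are $0$, and the marked tile is at $(0,0)$ and nowhere else.
\end{proof}

\subsection{Reduction to a cubic}\label{ss:cubic}
The coefficients of $f$ are now too large to be written down. However, they can be obtained by repeated squaring, and so $f$ has a straight-line program of polynomial length, which can be found in polynomial time. By this we mean a sequence of instructions $u_i:=G_i$, $1\le i\le r$, whose last result $u_r$ is $f$. Here each $G_i$ is the constant $1$, one of the variables of $f$, or one of the expressions
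\[
u_j,\qquad u_ju_k,\qquad u_j\pm u_k\ \ (j\ne k),\qquad\text{with } j,k<i .
\]
Regard the $u_i$ as new variables and put
\[
F=u_r+\sum_{i=1}^rw_i(u_i-G_i).
\]
This is a cubic with coefficients in $\{0,1,-1\}$.

\begin{lemma}\label{l:cubic}
There is a polynomial automorphism of $\bC^{3n+1+2r}$ which preserves $t$ and maps $\{F=0\}$ onto $Y_r$.
\end{lemma}

\begin{proof}
The substitution $u_i'=u_i-G_i$ is triangular, hence invertible. When all the $u_i'$ vanish we have $u_r=f$. So $u_r=f+\sum u_i'R_i$ for some polynomials $R_i(v,t,u')$. The substitution $w_i'=w_i+R_i$ is also invertible, and $F=f+\sum u_i'w_i'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
From $\omega$ we compute a tiling problem of side $2^m$ which is solvable exactly when $\omega\in\cL$, and from it the cubic $F$. By Lemma \ref{l:tiling}, $\omega\in\cL$ if and only if $1\in A_n$. All the geometric assertions are invariant under the automorphism of Lemma \ref{l:cubic}, so we may check them on $Y_r$ at the point $p_1$. Assertions (a) and (b) follow from the corresponding parts of Theorem \ref{t:formula}. The elements of $c_{1,n+1}A_1$ are integer multiples of the integer $c_{1,n+1}>1$, so $1$ is not among them. Assertion (c) therefore follows from Theorem \ref{t:formula}(c) and \S\ref{ss:prop}(c).
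\end{proof}

\begin{proof}[Proof of Corollary \ref{c:time}]
(a) Let $\NE$ be the class of languages recognized in nondeterministic time $2^{O(|\omega|)}$. By the time hierarchy theorem \cite{SFM}, $\NE\ne\NEXP$. In Theorem \ref{t:main}, the length $|F|$ is bounded by a polynomial in $|\omega|$ which depends only on $\cL$.

Suppose that the negation of the equisingularity problem is recognized in time $O(2^{|F|^\e})$ for every $\e>0$. Taking $\e$ small in terms of $\cL$, we get $\NEXP\subset\NE$, which is false. Suppose the same for the problem itself. Then the complement of every language in $\NEXP$ lies in $\NE\subset\NEXP$. Applying this twice, we again get $\NEXP\subset\NE$.

(b) This is immediate from Theorem \ref{t:main}.

(c) Reduce an instance of 3-SAT of length $s$ to a tiling problem of side $K=2^m$, where $K\ge s$ and both $K$ and the number of tiles are polynomial in $s$. Now the elements of $A$ and the $\tau_j$ have polynomially many digits. The polynomial $F=f+u_1w_1$ has degree $s^{O(1)}$ and $N=6m+3=O(\log s)$ variables. So it can be expanded in time $2^{O(\log^2s)}$. By Theorem \ref{t:formula} and Lemma \ref{l:tiling}, the instance is satisfiable if and only if $1\in B(Y_1)$. An algorithm as in (c) would thus solve 3-SAT in time $2^{s^{o(1)}}$, contrary to the Exponential Time Hypothesis.
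\end{proof}

\section{Further remarks}\label{s:remarks}

Teissier's theorem characterizes a Whitney stratification by the polar multiplicities of the closures of {\em all} its strata, so it presupposes that the strata are known. Theorem \ref{t:main} shows that this requirement cannot be removed cheaply. Suppose that equisingularity were equivalent to the constancy of some list of invariants, such as polar multiplicities, Euler obstructions, Euler characteristics of slices or Betti numbers. If that constancy could be tested from the equations in singly exponential time, then $\EXP=\NEXP$. Moreover, by Corollary \ref{c:time}(a), in any sound proof system whose proofs can be checked in polynomial time, infinitely many equisingular families have no proof of equisingularity shorter than $2^{|F|^\e}$, for some $\e>0$.

The two alternatives in Theorem \ref{t:main} are far apart: one gives a Whitney stratification, while the other excludes any product structure. The same reduction therefore applies to every notion of equisingularity which is implied by Whitney's and implies local topological triviality.

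We have not determined the exact complexity of the equisingularity problem. There is a gap between our lower bound and the doubly exponential algorithm of \cite{MR}. Our examples cannot close it, since membership in $A_n$ can be verified in exponential time once the coefficients $a_I$ are guessed. Nor does the proof cover stronger notions, such as Zariski or Lipschitz equisingularity. For those one would need the analogue of Theorem \ref{t:formula}(a).

\end{document}
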